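\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={380pt,615pt},centering]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ga}{\Gamma}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Exponents for the strict majorant property]{On the exponents for which\\ the strict majorant property holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask for which $p$ a given set of frequencies in $\Z^d$ has the strict majorant property on $L^p([0,1]^d)$. An infinite set has it only when $p\in2\N$. A finite set has it for all $p$ beyond an explicit threshold, and for $p<2$ only affinely independent sets have it. For sets with a single affine relation, such as $d+2$ points that affinely span $\R^d$, we determine the exponents exactly. Apart from the even integers, they need not form a half-line: for $\{0,2,5\}$ they are $\{2\}\cup[4,6]\cup[8,\infty)$. The proof also extends the recently settled three-term conjecture of Mockenhaupt to arbitrary coefficients and to every minimal affinely dependent set.
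\end{abstract}

\maketitle

\section{Introduction}

This paper studies how the strict majorant property of a fixed set of frequencies depends on the exponent. For $\Ga\subset\Z^d$ and finitely supported coefficients $a=(a_n)_{n\in\Ga}$, write
\[
f_a(x)=\sum_{n\in\Ga}a_ne(n\cdot x),\qquad e(\theta)=e^{2\pi i\theta}.
\]
The set $\Ga$ has the \emph{strict majorant property} on $L^p=L^p([0,1]^d)$ if
\begin{equation}\label{smp}
\|f_a\|_p\le\|f_A\|_p
\end{equation}
for all real coefficients with $|a_n|\le A_n$. Hardy and Littlewood \cite{HL} observed that \eqref{smp} always holds for $p\in2\N$, and that it can fail for $p=3$. Boas \cite{Boas} gave counterexamples for all other non-even $p\ge1$. For non-even $p>2$, no constant factor repairs the inequality for all sets at once \cite{Bac,GR,MS}.

Gressman, Guo, Pierce, Roos and Yung \cite{GGPRY} proved that $\Ga$ has the property for \emph{all} $p>0$ exactly when it is affinely independent. They showed that a dependent set fails on some interval $(2m,2m+2)$, that an infinite set fails on infinitely many such intervals, and that the moment curve fails for every $p\notin2\N$. Two questions remain. Does every infinite set fail at every non-even exponent? And what happens to a finite dependent set outside the interval found in \cite{GGPRY}?

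\subsection{Main results}
An \emph{affine relation} of $\Ga$ is a finitely supported $c\in\Z^\Ga$ with $\sum c_n=0$ and $\sum c_nn=0$. The relations form a group $L(\Ga)$, and the \emph{degree} of $c$ is $\deg c=\frac12\sum|c_n|$. A nonzero relation is a \emph{circuit} if its support is minimal and its entries have greatest common divisor $1$. It is \emph{indecomposable} if it is not the sum of two nonzero relations whose degrees add up to its own. For finite dependent $\Ga$, let $N(\Ga)$ be the largest degree of a circuit and $G(\Ga)$ the largest degree of an indecomposable relation. We will see that $2\le N(\Ga)\le G(\Ga)\le|\Ga|N(\Ga)$.

\begin{thm}\label{thm_main}
Let $d\ge1$ and let $\Ga\subset\Z^d$ be non-empty.
\begin{enumerate}
\item[(i)] For each $0<p<2$, the set $\Ga$ has the strict majorant property on $L^p$ if and only if it is affinely independent.
\item[(ii)] If $\Ga$ is infinite, it has the strict majorant property on $L^p$ if and only if $p\in2\N$.
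\item[(iii)] If $\Ga$ is finite and affinely dependent, it has the strict majorant property on $L^p$, even for complex $a_n$, whenever
\[
p\ge2G(\Ga)+8|\Ga|.
\]
The property fails for $2N(\Ga)-4<p<2N(\Ga)-2$, and for all non-even $p\le N(\Ga)-2$.
\end{enumerate}
\end{thm}

In one dimension this locates the threshold up to an additive error $O(|\Ga|)$ in a natural family of examples.

\begin{cor}\label{cor_degree}
Let $M\ge2$ and $\Ga\subset\{0,1,\dots,M\}$. Then $\Ga$ has the strict majorant property for all $p\ge2M+8|\Ga|$. If $\Ga$ contains $0$, $1$ and $M$, it fails the property for all non-even $p<2M-2$.
\end{cor}

Our second result is a complete answer when $L(\Ga)$ has rank one. This covers all sets of $d+2$ points that affinely span $\R^d$, and all minimal dependent sets.

\begin{thm}\label{thm_one}
Let $\Ga\subset\Z^d$ be finite with $L(\Ga)=\Z c$, $c\ne0$. Put
\[
N=\deg c,\qquad \kappa=\min_{n\in\Ga}|c_n|.
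\]
Then $\Ga$ has the strict majorant property on $L^p$ if and only if
\[
p\in2\N\ \cup\ [2N-2,\infty)\ \cup\bigcup_{1\le j\le\kappa/2}[2N-4j-2,\,2N-4j].
\]
For $p\ge2N-2$, the inequality \eqref{smp} also holds for complex $a_n$.
\end{thm}

For $\Ga=\{0,a,b\}$ with $0<a<b$ coprime, we have $N=b$ and $\kappa=\min(a,b-a)$. Thus $\{0,2,5\}$ has the property exactly for $p\in\{2\}\cup[4,6]\cup[8,\infty)$. In general the property can be lost and regained on arbitrarily many intervals as $p$ grows.

Behind Theorem \ref{thm_one} is the fact that, in a certain range of $p$, the effect of a change of signs does not depend on the sizes of the coefficients.

\begin{thm}\label{thm_sign}
Let $\Ga,c,N,\kappa$ be as in Theorem \ref{thm_one}. Let $p>0$ with $p\notin2\N$, and suppose that $q:=N-\lceil p/2\rceil\le\kappa$. Let $A_n>0$ and $a_n=\epsilon_nA_n$, where $\epsilon_n=\pm1$ and $\prod\epsilon_n^{c_n}=-1$. Then $\|f_a\|_p>\|f_A\|_p$ if $q$ is positive and odd, and $\|f_a\|_p<\|f_A\|_p$ otherwise.
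\end{thm}

\subsection{Relation to earlier work and open problems}
For $\Ga=\{0,1,k+2\}$, $A_n=1$ and $q=1$, Theorem \ref{thm_sign} says that
\[
\|1+e(x)-e((k+2)x)\|_p>\|1+e(x)+e((k+2)x)\|_p,\qquad 2k<p<2k+2.
\]
This was conjectured by Mockenhaupt \cite{Moc}. Krenedits proved it for $k\le5$ in a series of papers beginning with \cite{Kre}. Pan, You, Wang, Zhou, Zhang and Chen \cite{PYW} recently proved it for all $k\ge4$, which completed the conjecture. They write the difference of the $p$-th powers as a sum of Fourier coefficients on a torus, and use estimates for Bessel integrals to show that the first term dominates. We start from the same expansion, but replace the estimates by an exact formula (Proposition \ref{prop_rep}). In that formula the whole sum becomes the integral of a function of constant sign.

Our counterexamples outside the range of Theorem \ref{thm_sign} use the binomial expansion of \cite{GGPRY} and of Bennett and Bez \cite{BB}; see also Neuwirth \cite{Neu1}. The difference is that we allow two coefficients to be large. Comparing moments of sums of rotation-invariant vectors with moments of their projections is a known device; see K\"onig and Kwapie\'n \cite{KK}. For moments of such sums as analytic functions of the exponent, see Borwein, Straub and Vignat \cite{BSV}. The monotonicity proved in \S\ref{sec_complex} has a known analogue for trinomials in $L^\infty$, due to Neuwirth \cite{Neu2}. Thresholds in $p$ also occur in the corresponding problems for Schatten norms of matrices of fixed size \cite{DLQ,Wei}.

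We do not determine the exact set of exponents for finite sets with two or more independent relations. For $\{0,1,\dots,M\}$, Corollary \ref{cor_degree} places the threshold between $2M-2$ and $10M+8$, and it is natural to ask whether it equals $2M-2$. We also leave open whether complex coefficients are allowed on the bounded intervals in Theorem \ref{thm_one}.

\subsection{Notation}
Throughout, $s=p/2$. We write $(s)_k=s(s-1)\cdots(s-k+1)$ for the \emph{falling} factorial, and $I_k(2t)=\sum_{j\ge0}t^{2j+k}/(j!(j+k)!)$ for the modified Bessel function. The unit circle $\T\subset\C$ carries its Haar probability measure, and $\langle z,w\rangle=\sum z_i\overline{w_i}$. We use multi-index notation such as $A^\mu=\prod A_n^{\mu_n}$ and $\mu!=\prod\mu_n!$.

A vector $c\in\Z^\Ga$ is \emph{balanced} if $\sum c_n=0$, and we then put $\deg c=\frac12\sum|c_n|$. Balanced vectors $g,h$ are \emph{compatible} if $g_nh_n\ge0$ for all $n$. This is equivalent to $\deg(g+h)=\deg g+\deg h$.

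\section{Preliminaries}

In this section and the next, $\Ga$ is finite.

\subsection{Affine relations}
A nonzero relation $c$ has at least three nonzero entries, so two of them have the same sign. Hence
\begin{equation}\label{kappa}
\deg c\ge2,\qquad \min_{c_n\ne0}|c_n|\le\tfrac12\deg c.
\end{equation}
If $c$ is a circuit with support $S$, then $L(S)=\Z c$. In particular, circuits are indecomposable. The indecomposable relations form the Graver basis of $L(\Ga)$. The following bounds are known (see \cite[Ch.~4 and 6]{Stu}; the second is due to Diaconis, Graham and Sturmfels), and we include the short proofs.

\begin{lemma}\label{lem_graver}
If $\Ga$ is affinely dependent, then $G(\Ga)\le|\Ga|N(\Ga)$. If also $\Ga\subset\{0,\dots,M\}$, then $G(\Ga)\le M$.
\end{lemma}

\begin{proof}
Let $g$ be indecomposable. The real relations $x$ with support in that of $g$ and with all $x_ng_n\ge0$ form a pointed cone, whose extreme rays are spanned by circuits. By Carath\'eodory's theorem, $g=\sum\lambda_ic^{(i)}$ with at most $|\Ga|$ such circuits and $\lambda_i>0$. If some $\lambda_i\ge1$, then $g=c^{(i)}$ by indecomposability. Otherwise $\deg g=\sum\lambda_i\deg c^{(i)}\le|\Ga|N(\Ga)$.

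For the second claim, let $k=\deg g$ and write $g$ as an identity $x_1+\dots+x_k=y_1+\dots+y_k$, with both sides in non-decreasing order. The differences $\delta_i=x_i-y_i$ are nonzero. Put $P=\max\delta_i$ and $Q=\max(-\delta_i)$. If $\delta_i>0>\delta_j$, the intervals $[y_i,x_i]$ and $[x_j,y_j]$ have disjoint interiors, so $P+Q\le M$. Now add up the $\delta_i$, taking a positive one when the current sum is $\le0$ and a negative one otherwise. All partial sums lie in $(-Q,P]$. The first $k$ of them are distinct, because $g$ is indecomposable. Thus $k\le P+Q\le M$.
\end{proof}

\subsection{Expansion on a larger torus}
For $A\in[0,\infty)^\Ga$ and $z\in\T^\Ga$, put
\[
W_A(z)=\sum_{n\in\Ga}A_nz_n,\qquad \Phi_c(s;A)=\int_{\T^\Ga}|W_A(z)|^{2s}z^{-c}\,dz.
\]
For $s>0$ these coefficients are real, even in $c$, and zero unless $c$ is balanced. If $a_n=\omega_nA_n$ with $\omega\in\T^\Ga$, then
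\begin{equation}\label{expansion}
\|f_a\|_p^p=\lim_{r\uparrow1}\sum_{c\in L(\Ga)}r^{\deg c}\,\Phi_c(s;A)\,\omega^c.
\end{equation}
Indeed, the Poisson means of the continuous function $|W_A|^{2s}$ converge uniformly. Substituting $z_n=\omega_ne(n\cdot x)$ and integrating in $x$ leaves exactly the terms with $c\in L(\Ga)$.

For balanced $c$, rotating all the $z_n$ simultaneously gives
\begin{equation}\label{bessel}
\int_{\T^\Ga}I_0(2t|W_A|)z^{-c}\,dz=\int_{\T^\Ga}e^{2t\re W_A}z^{-c}\,dz=\prod_{n}I_{|c_n|}(2tA_n).
\end{equation}

For $p\ge1$, convexity reduces \eqref{smp} to the case $|a_n|=A_n$, for real as well as for complex coefficients. By continuity we may also assume that all $A_n>0$.

\subsection{From generating functions to exponents}

\begin{lemma}\label{lem_transfer}
Let $0\le\kappa<N$ be integers. Let $\nu$ and $\lambda$ be compactly supported finite complex measures on $[0,\infty)$ and $\C^{\kappa+1}$, respectively. Suppose that
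\begin{equation}\label{gen}
\int I_0(2ty)\,d\nu(y)=t^{2N}\int e^{2t\re\langle X,u\rangle}\,d\lambda(X)
\end{equation}
for all real $t$ and all unit vectors $u\in\C^{\kappa+1}$. Then for $\re s>N$,
\begin{equation}\label{mellin}
\int y^{2s}\,d\nu(y)=\kappa!\,(s)_N(s)_{N-\kappa}\int_{X\ne0}|X|^{2s-2N}\,d\lambda(X).
\end{equation}
If $\lambda\ge0$, then the last integral converges, and \eqref{mellin} holds, for $\re s>N-\kappa-1$.
\end{lemma}

\begin{proof}
Let $D(s)$ be the left side of \eqref{mellin}; it is holomorphic for $\re s>0$. The mean of $e^{2t\re\langle X,u\rangle}$ over unit vectors $u$ is
\[
\sum_{j\ge0}\frac{\kappa!}{j!(j+\kappa)!}(t|X|)^{2j}.
\]
Average \eqref{gen} over $u$ and compare Taylor coefficients. This gives $D(1)=\dots=D(N-1)=0$, and it gives \eqref{mellin} for all integers $s>N$. For $R$ large, the difference of the two sides of \eqref{mellin}, divided by $R^{2s}s^{2N}$, is bounded and holomorphic in $\re s>N$. Its zeros at the integers violate the Blaschke condition, so it vanishes identically.

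In the half-plane $\re s>N-\kappa-1$, the polynomial $(s)_N(s)_{N-\kappa}$ has only simple zeros, at the integers $j$ with $N-\kappa\le j\le N-1$. These are zeros of $D$. So the integral on the right of \eqref{mellin} continues holomorphically to this half-plane. If $\lambda\ge0$, that integral is the Laplace transform of a positive measure on a half-line, in the variable $-2\log|X|$. By Landau's theorem \cite[Ch.~II, Thm.~5b]{Wid}, such a transform is singular at its abscissa of convergence, if that is finite. The abscissa is therefore at most $N-\kappa-1$.
\end{proof}

\section{A representation of the coefficients}

Fix a nonzero balanced vector $g$, and put $\mu_n=|g_n|$ and $N=\deg g$. Fix an integer $\kappa<N$ with $0\le\kappa\le\min_n\mu_n$. Let $\xi_n\in\C^{\kappa+1}$ consist of the first $\kappa+1$ coordinates of a uniformly distributed point on the unit sphere of $\C^{\mu_n+1}$. Take the $\xi_n$ independent, and for $A\in(0,\infty)^\Ga$ set
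\[
X=\sum_{n\in\Ga}A_n\xi_n.
\]
Given $|\xi_n|$, the vector $\xi_n$ is uniform on a sphere, almost surely of positive radius. So $X\ne0$ almost surely.

Let $h$ be balanced. Choose integers $m_{ij}\ge0$, indexed by the pairs with $h_i>0>h_j$, such that $\sum_jm_{ij}=h_i$ and $\sum_im_{ij}=|h_j|$. Define
\[
\eta_h=\prod_{i,j}\langle\xi_i,\xi_j\rangle^{m_{ij}},\qquad \eta_0=1.
\]
Then $|\eta_h|\le1$, and for $k\ge0$ we may take $\eta_{kh}=\eta_h^k$.

\begin{prop}\label{prop_rep}
If $h$ is compatible with $g$ and $s>N-\kappa-1$, then
\[
\Phi_{g+h}(s;A)=\kappa!\,(s)_N(s)_{N-\kappa}\,\frac{A^\mu}{\mu!}\,\E\big[|X|^{2s-2N}\eta_h\big],
\]
and the expectation converges absolutely.
\end{prop}

\begin{proof}
Let $u\in\C^{\kappa+1}$ be a unit vector, and let $P$ be a homogeneous polynomial of degree $l$ that is either holomorphic or antiholomorphic. We claim that
\begin{equation}\label{funk}
\E\big[e^{2t\re\langle\xi_n,u\rangle}P(\xi_n)\big]=\mu_n!\,t^{-\mu_n}I_{\mu_n+l}(2t)\,P(u).
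\end{equation}
By conjugation and unitary invariance, we may take $P$ holomorphic and $u=(1,0,\dots,0)$. Monomials involving a coordinate other than the first contribute zero to both sides. The first coordinate $\zeta$ of $\xi_n$ satisfies $\E|\zeta|^{2j}=j!\mu_n!/(j+\mu_n)!$, so
\[
\E\big[e^{t(\zeta+\bar\zeta)}\zeta^l\big]=\sum_{j\ge0}\frac{t^{2j+l}}{j!(j+l)!}\cdot\frac{(j+l)!\,\mu_n!}{(j+l+\mu_n)!}.
\]
This proves \eqref{funk}.

In each variable $\xi_n$, the function $\eta_h$ is such a polynomial, of degree $|h_n|$. Moreover, $\eta_h=1$ when every $\xi_n$ is replaced by $u$. Apply \eqref{funk} in one variable at a time. Since $\mu_n+|h_n|=|g_n+h_n|$, we get
\[
t^{2N}\frac{A^\mu}{\mu!}\,\E\big[e^{2t\re\langle X,u\rangle}\eta_h\big]=\prod_nI_{|g_n+h_n|}(2tA_n).
\]
By \eqref{bessel}, this is \eqref{gen}, where $\nu$ is the image of $z^{-g-h}dz$ under $|W_A|$, and $\lambda$ is the image under $X$ of the underlying probability measure weighted by $\eta_hA^\mu/\mu!$. Lemma \ref{lem_transfer} gives the formula for $\re s>N$.

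For $h=0$ the measure $\lambda$ is positive, so the lemma also shows that $\E|X|^{2s-2N}<\infty$ for real $s>N-\kappa-1$. Since $|\eta_h|\le1$, both sides of the formula are holomorphic in $\re s>N-\kappa-1$ for every $h$. They therefore agree there.
\end{proof}

\section{Theorem \ref{thm_sign}: the effect of a change of signs}

Abbreviate $\Phi_{kc}=\Phi_{kc}(s;A)$. Since $\epsilon^c=-1$, formula \eqref{expansion} gives
\begin{equation}\label{odd}
\|f_A\|_p^p-\|f_a\|_p^p=4\lim_{r\uparrow1}\sum_{k\ge1\text{ odd}}r^k\Phi_{kc}.
\end{equation}
As $s$ is not an integer, the hypothesis $q\le\kappa$ says that $s>N-\kappa-1$. Also $\kappa<N$, by \eqref{kappa}. Apply Proposition \ref{prop_rep} with $g=c$ and $h=(k-1)c$. Writing $\eta=\eta_c$, and recalling that $\Phi_{kc}$ is real, we obtain
\[
\Phi_{kc}=K\,\E\big[|X|^{2s-2N}\re\eta^{k-1}\big],\qquad K=\kappa!\,(s)_N(s)_{N-\kappa}\frac{A^\mu}{\mu!}.
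\]
Hence
\[
\sum_{k\ge1\text{ odd}}r^k\Phi_{kc}=Kr\,\E\Big[|X|^{2s-2N}\re\frac1{1-r^2\eta^2}\Big].
\]
For $|w|<1$ we have $\re\frac1{1-w}\ge\frac12$. It follows that
\[
\frac{\|f_A\|_p^p-\|f_a\|_p^p}{K}\ge2\,\E|X|^{2s-2N}>0.
\]
Finally, $(s)_{N-\kappa}>0$, while $(s)_N$ has exactly $\max(q,0)$ negative factors. So $K<0$ precisely when $q$ is positive and odd. This proves Theorem \ref{thm_sign}.

\section{Theorem \ref{thm_one}: sets with one relation}

We treat real coefficients here, and complex ones in \S\ref{sec_complex}. Let $p\notin2\N$ and $q=N-\lceil s\rceil$. The theorem asserts that the property holds if and only if
\begin{equation}\label{criterion}
q\le0,\qquad\text{or}\qquad q\text{ is even and }q\le\kappa.
\end{equation}
The entries of $c$ have greatest common divisor $1$, so we may fix $j\in\Ga$ with $b:=|c_j|$ odd. Changing the sign of the $j$-th coefficient alone gives $\epsilon^c=-1$.

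\subsection{The range $q\le\kappa$}
Suppose that \eqref{criterion} holds. Then $p>2$: either $\lceil s\rceil\ge N\ge2$, or $\lceil s\rceil\ge N-\kappa\ge\kappa\ge2$. So it suffices to consider $a_n=\epsilon_nA_n$ with $A_n>0$. If $\epsilon^c=1$, the two norms are equal by \eqref{expansion}. If $\epsilon^c=-1$, Theorem \ref{thm_sign} gives \eqref{smp}.

If instead $q$ is odd and $0<q\le\kappa$, then Theorem \ref{thm_sign} shows that the property fails.

\subsection{The range $q>\kappa$}
We must show that the property fails. Put $\tau=N-s\in(q,q+1)$ and $\mu_n=|c_n|$. Choose $i\in\Ga\setminus\{j\}$, with $\mu_i=\kappa$ if $b>q$ and arbitrarily otherwise. Take
\[
A_j=1,\qquad A_i=x\in(0,1),\qquad A_n=\delta\quad(n\ne i,j),
\]
where $\delta>0$ is small in terms of $x$. The binomial theorem gives the absolutely convergent expansion
\[
|W_A(z)|^{2s}=\sum_{\beta,\gamma}\frac{(s)_{|\beta|}(s)_{|\gamma|}}{\beta!\,\gamma!}\prod_{n\ne j}A_n^{\beta_n+\gamma_n}(z_n\overline{z_j})^{\beta_n-\gamma_n},
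\]
over multi-indices $\beta,\gamma$ on $\Ga\setminus\{j\}$, where $|\beta|=\sum\beta_n$.

Let $R=\sum_{n\ne i,j}\mu_n$. Then $R\ge1$, since $c$ has at least three nonzero entries. Every term that contributes to $\Phi_{kc}$ has degree at least $|k|R$ in $\delta$. The terms of $\Phi_c$ of degree exactly $R$ are indexed by $l=\min(\beta_i,\gamma_i)\ge0$, and they have $\{|\beta|,|\gamma|\}=\{N+l,\,N-b+l\}$. So if $a$ is obtained from $A$ by changing the sign of $A_j$, then \eqref{odd} yields
\begin{align*}
\|f_A\|_p^p-\|f_a\|_p^p&=\frac{4\delta^R}{\prod_{n\ne i,j}\mu_n!}\sum_{l\ge0}\frac{(s)_{N+l}(s)_{N-b+l}}{l!\,(l+\mu_i)!}x^{\mu_i+2l}+O_x(\delta^{R+1})\\
&=C\,\delta^Rx^{\mu_i}(s)_N(s)_{N-b}\,F(x^2)+O_x(\delta^{R+1}).
\end{align*}
Here $C>0$, and $F(y)={}_2F_1(\tau,\tau-b;\mu_i+1;y)$ is the Gauss hypergeometric function. It is enough to find $y\in(0,1)$ with $(s)_N(s)_{N-b}F(y)<0$.

If $b\le q$, then $(s)_N(s)_{N-b}$ has the sign $(-1)^q(-1)^{q-b}=-1$. As $F(0)=1$, any small $y$ will do.

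If $b>q$, then $\mu_i=\kappa$ and $\kappa+1<\tau<b$. We claim that $F$ takes both signs on $(0,1)$. Termwise integration shows that for $0<y<1$,
\[
\int_0^1t^\kappa(1-t)^{\tau-\kappa-2}F(yt)\,dt=\mathrm{B}(\kappa+1,\tau-\kappa-1)\,(1-y)^{b-\tau},
\]
where $\mathrm B$ is the beta function. The right side tends to $0$ as $y\uparrow1$. If $F\ge0$ on $(0,1)$, Fatou's lemma would force $F=0$ there, contradicting $F(0)=1$. This proves the claim. Since $(s)_N(s)_{N-b}\ne0$, a suitable $y$ exists, and the real case of Theorem \ref{thm_one} is proved.

\section{Theorem \ref{thm_main}: general sets}

\subsection{Failure of the property}\label{sec_fail}
The property passes to subsets, and we apply Theorem \ref{thm_one} to the supports of circuits. Suppose that $\Ga$ has the property for some $p\notin2\N$, and put $m=\lceil p/2\rceil$. By \eqref{criterion} and \eqref{kappa}, every circuit $c$ of $\Ga$ satisfies
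\begin{equation}\label{necessary}
\deg c\le2m,\qquad \deg c\ne m+1.
\end{equation}
This gives both failure statements in (iii).

If $m=1$, no circuit satisfies \eqref{necessary}, so $\Ga$ is affinely independent. The converse in (i) is part of \cite[Theorem 1]{GGPRY}, which states that affinely independent sets have the property for all $p>0$.

For (ii), fix a maximal affinely independent subset $B\subset\Ga$. For each $n\in\Ga\setminus B$ there is a circuit $c$ supported in $B\cup\{n\}$ with $c_n\ne0$, and then
\[
n=-c_n^{-1}\sum_{n'\in B}c_{n'}n'.
\]
By \eqref{necessary}, all entries of $c$ lie in $[-2m,2m]$. There are only finitely many such expressions, so $\Ga$ is finite. Since even exponents always have the property, (ii) follows.

We remark that $|\Ga|$ is in fact at most linear in $m$. By \cite[Theorem 1.1]{DEPRS}, a real matrix with $r\ge4$ rows and pairwise non-collinear columns has at most $\pi r^4K$ columns, if $K\geq 1$ bounds the ratios of nonzero entries in its minimal linear dependences. Applying this to the columns $(1,n,0,0,0)$ gives $|\Ga|\le2\pi(d+4)^4m$. Corollary \ref{cor_degree} shows that linear growth in $m$ does occur.

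\subsection{A tail estimate}
From now on $\Ga$ is finite, and $\ell=|\Ga|$.

\begin{lemma}\label{lem_tail}
For $\sigma\ge4\ell$ and $B\in(0,\infty)^\Ga$,
\[
\sum_{\deg h\ge\sigma+1}(1+\deg h)^2\,|\Phi_h(\sigma;B)|\le\Phi_0(\sigma;B),
\]
where the sum runs over all balanced $h\in\Z^\Ga$ of degree at least $\sigma+1$.
\end{lemma}

\begin{proof}
By homogeneity we may assume $\sum B_n=1$, so that $|W_B|\le1$. We first approximate $y^\sigma$ on $[0,1]$ by polynomials. With $y=\cos^2(\theta/2)$,
\[
y^\sigma=b_0+2\sum_{l\ge1}b_l\cos l\theta,\qquad b_l=\frac{4^{-\sigma}\,\Gamma(2\sigma+1)}{\Gamma(\sigma+l+1)\Gamma(\sigma-l+1)},
\]
where in this proof $\Gamma(\cdot)$ is the gamma function. For $l>\sigma$, the reflection formula gives
\[
|b_l|\le\frac{4^{-\sigma}}\pi\int_0^1v^{l-\sigma-1}(1-v)^{2\sigma}\,dv.
\]
Now $\cos l\theta$ is a polynomial of degree $l$ in $y$. So for each integer $k\ge\sigma+1$, the function $y^\sigma$ is uniformly within
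\[
E_k=\frac2\pi\,4^{-\sigma}\int_0^1v^{k-\sigma-1}(1-v)^{2\sigma-1}\,dv
\]
of a polynomial $P$ of degree less than $k$.

The Fourier coefficients of $P(|W_B|^2)$ vanish at all $h$ of degree $k$, and there are at most $\binom{k+\ell-1}{\ell-1}^2$ such $h$. By the inequalities of Cauchy--Schwarz and Bessel,
\[
(1+k)^2\sum_{\deg h=k}|\Phi_h(\sigma;B)|\le(1+k)^2\binom{k+\ell-1}{\ell-1}E_k\le\ell(\ell+1)\binom{k+\ell+1}{\ell+1}E_k.
\]
Put $k_0=\lceil\sigma+1\rceil$. Counting monomials in $\ell+2$ variables shows that
\[
\binom{k_0+l+\ell+1}{\ell+1}\le\binom{k_0+\ell+1}{\ell+1}\binom{l+\ell+1}{\ell+1}.
\]
Also $\sum_{l\ge0}\binom{l+\ell+1}{\ell+1}v^l=(1-v)^{-\ell-2}$. Summing over $k=k_0+l$, we find that the sum $S$ in the lemma satisfies
\[
S\le\frac2\pi\,4^{-\sigma}\,\frac{\ell(\ell+1)}{2\sigma-\ell-2}\binom{k_0+\ell+1}{\ell+1}.
\]

On the other hand, $W_B^{k_0}$ has $\binom{k_0+\ell-1}{\ell-1}$ coefficients, and their sum is $1$. Thus
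\[
\Phi_0(\sigma;B)\ge\int|W_B|^{2k_0}\,dz\ge\binom{k_0+\ell-1}{\ell-1}^{-1}.
\]
We now use $\binom{k+r}{r}\le(4/3)^k4^r$, together with $k_0\le\sigma+2$ and $\sigma\ge4\ell$:
\[
\frac S{\Phi_0(\sigma;B)}\le\frac2\pi\cdot\frac{\ell(\ell+1)}{7\ell-2}\Big(\frac{16}9\Big)^216^\ell\Big(\frac49\Big)^{4\ell}\le\ell\Big(\frac23\Big)^\ell<1.\qedhere
\]
\end{proof}

\subsection{Large exponents}
Let $s\ge G(\Ga)+4\ell$. Let $a_n=\omega_nA_n$ with $A_n>0$ and $\omega\in\T^\Ga$, and write $\Phi_c=\Phi_c(s;A)$. Lemma \ref{lem_tail} with $\sigma=s$ shows that $\sum|\Phi_c|<\infty$. Hence \eqref{expansion} gives
\begin{equation}\label{difference}
2\big(\|f_A\|_p^p-\|f_a\|_p^p\big)=\sum_{c\in L(\Ga)}|1-\omega^c|^2\,\Phi_c.
\end{equation}
By Proposition \ref{prop_rep} with $\kappa=0$ and $h=0$, we have $\Phi_c\ge0$ whenever $0<\deg c<s+1$. This includes all indecomposable relations, and we use their terms to absorb those with $\deg c\ge s+1$.

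Let $c\in L(\Ga)$ have degree at least $s+1$. Write it as a sum of indecomposable relations whose degrees add up to $\deg c$. Let $g$ be a summand for which $|1-\omega^g|$ is largest, and put $h=c-g$. Then $h$ is compatible with $g$, and there are at most $1+\deg h$ summands. So
\[
|1-\omega^c|\le(1+\deg h)\,|1-\omega^g|.
\]
Consequently \eqref{difference} is at least
\begin{equation}\label{grouped}
\sum_{g\text{ indecomposable}}|1-\omega^g|^2\Big(\Phi_g-\sum_h(1+\deg h)^2|\Phi_{g+h}|\Big),
\end{equation}
where $h$ runs over the balanced vectors compatible with $g$ that have $\deg h\ge s-\deg g+1$.

Fix $g$, put $\sigma=s-\deg g\ge4\ell$, and apply Proposition \ref{prop_rep} with $\kappa=0$. In this case $\xi_n=\rho_nz_n$, where $0<\rho_n\le1$ and $z$ is uniform on $\T^\Ga$ and independent of $\rho$. Also $\eta_h=z^h\prod\rho_n^{|h_n|}$. Integrating in $z$ first, we get
\[
\Phi_g=K\,\E\,\Phi_0(\sigma;\rho A),\qquad|\Phi_{g+h}|\le K\,\E\,|\Phi_h(\sigma;\rho A)|,
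\]
where $\rho A=(\rho_nA_n)_n$, and $K>0$ does not depend on $h$. Lemma \ref{lem_tail}, applied for each value of $\rho$, shows that every bracket in \eqref{grouped} is non-negative. This completes the proof of Theorem \ref{thm_main}.

The first part of Corollary \ref{cor_degree} now follows from Lemma \ref{lem_graver}, or from \cite[Theorem 1]{GGPRY} if $\Ga$ is affinely independent. The second follows from Theorem \ref{thm_one} for $\{0,1,M\}$, which has $N=M$ and $\kappa=1$.

\section{Complex coefficients for sets with one relation}\label{sec_complex}

Let $L(\Ga)=\Z c$, $N=\deg c$ and $\mu_n=|c_n|$. Fix $A_n>0$, and let $a_n=\omega_nA_n$ with $\omega\in\T^\Ga$. By \eqref{expansion}, $\|f_a\|_p$ depends only on the angle $\theta$ with $\omega^c=e^{i\theta}$, and is even in $\theta$. The next result implies the last assertion of Theorem \ref{thm_one}, since the endpoint $p=2N-2$ is even.

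\begin{prop}\label{prop_complex}
For $p>2N-2$, the norm $\|f_a\|_p$ is a non-increasing function of $\theta\in[0,\pi]$.
\end{prop}

For $Q\in SU(2)$ with eigenvalues $e^{\pm ix}$, let $\chi_k(Q)=\sin kx/\sin x$ be the character of the $k$-dimensional irreducible representation. For $u\in\T$, put $R_u=\operatorname{diag}(u,\bar u)$. We need a variant of \eqref{funk}, which rests on the classical Hermite--Genocchi formula for divided differences.

\begin{lemma}\label{lem_su2}
For each integer $m\ne0$ and each $Q\in SU(2)$ there is a complex random variable $\xi$, uniformly bounded and with law depending measurably on $Q$, such that for all $u\in\T$ and real $t\ne0$,
\[
\E\,e^{2t\re(\xi\bar u)}=|m|!\;t^{-|m|}\sum_{k\ge1}k\,I_{k|m|}(2t)\,\chi_k(QR_u^{-m}).
\]
\end{lemma}

\begin{proof}
Replacing $\xi$ by $\bar\xi$ changes $m$ to $-m$, so let $m\ge1$. Let $\alpha$ be the upper left entry of $Q$. Then $QR_u^{-m}$ has eigenvalues $e^{\pm ix}$, where $\cos x=\re(\alpha\bar u^m)$.

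For $m=1$ let $S=\alpha$. For $m\ge2$, let $S$ be the $m\times m$ cyclic shift with weights $b_1,b_2,1,\dots,1$, where $b_1b_2=\alpha$ and $|b_1|^2+|b_2|^2=2$. This is possible because $|\alpha|\le1$. Put $H=\frac12(\bar uS+uS^*)$. With $T_m$ the Chebyshev polynomial,
\[
\det(2y-2H)=2T_m(y)-2\cos x.
\]
For $m\le2$ this is immediate. For $m\ge3$, the two full cycles in the expansion of the determinant contribute $-2\cos x$. The other terms come from matchings of the $m$-cycle. No matching contains both of the adjacent edges with weights $b_1,b_2$, and a reflection exchanges these edges. So the sum of these terms depends only on $|b_1|^2+|b_2|^2$, and the circulant case $b_1=b_2=1$ identifies it as $2T_m(y)$. Thus $H$ has eigenvalues $y_l=\cos((x+2\pi l)/m)$, $1\le l\le m$.

Let $\xi=\langle Sv,v\rangle$, with $v$ uniform on the unit sphere of $\C^m$. Then $\re(\xi\bar u)=\langle Hv,v\rangle$ is distributed as $\sum w_ly_l$, with $w$ uniform on the standard simplex. For $0<x<\pi$ the $y_l$ are distinct, and the Hermite--Genocchi formula gives
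\[
\E\,e^{2t\re(\xi\bar u)}=\frac{(m-1)!}{t^{m-1}}\sum_l\frac{e^{2ty_l}}{T_m'(y_l)}=-\frac{(m-1)!}{2t^m\sin x}\,\frac d{dx}\sum_le^{2ty_l}.
\]
Now insert $\sum_le^{2ty_l}=m\sum_{k\in\Z}I_{|k|m}(2t)e^{ikx}$. The cases $x=0,\pi$ follow by continuity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_complex}]
Expanding as in \eqref{expansion} and using \eqref{bessel}, we have
\[
Z(t,\theta):=\int_{[0,1]^d}I_0(2t|f_a|)\,dx=\sum_{k\in\Z}e^{ik\theta}\prod_nI_{|k|\mu_n}(2tA_n).
\]
List the support of $c$ as $n_1,\dots,n_r$. Let $Q_1,\dots,Q_{r-1}$ be independent and Haar distributed in $SU(2)$, and define $Q_r$ by $Q_1\cdots Q_r=R_{e^{i\theta}}$. Given these, choose independent variables $\xi_n$ as follows. For $n=n_j$, take $\xi_n$ from Lemma \ref{lem_su2} with $m=c_n$ and $Q=Q_j$. For $c_n=0$, take $\xi_n$ uniform on $\T$. Put $X_\theta=\sum A_n\xi_n$.

We apply $r-1$ times the orthogonality relation
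\[
\int_{SU(2)}\chi_k(QU)\,\chi_{k'}(Q^{-1}V)\,dQ=\delta_{kk'}\,\frac{\chi_k(VU)}k.
\]
The factors $R_u^{-c_n}$ multiply to the identity, because $\sum c_n=0$. So for every $u\in\T$,
\[
t^{2N}\frac{A^\mu}{\mu!}\,\E\,e^{2t\re(X_\theta\bar u)}=\sum_{k\ge1}k\,\frac{\sin k\theta}{\sin\theta}\prod_nI_{k\mu_n}(2tA_n)=-\frac{\partial_\theta Z(t,\theta)}{2\sin\theta}.
\]
Let $0\le\theta_1<\theta_2\le\pi$. Multiply by $2\sin\theta$ and integrate over $[\theta_1,\theta_2]$. The result is \eqref{gen} with $\kappa=0$ and $\lambda\ge0$, where $\nu$ is the distribution of $|f_a|$ at $\theta_1$ minus its distribution at $\theta_2$. Lemma \ref{lem_transfer} now gives $\int y^{2s}\,d\nu\ge0$ for all $s>N-1$, as required.
\end{proof}

\begin{thebibliography}{PYW+26}

\bibitem[Bac73]{Bac} G.~F. Bachelis. On the upper and lower majorant properties in $L^p(G)$. \emph{Quart. J. Math. Oxford Ser. (2)}, 24:119--128, 1973.

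\bibitem[BB12]{BB} J.~Bennett and N.~Bez. A majorant problem for the periodic Schr\"odinger group. \emph{RIMS K\^oky\^uroku Bessatsu}, B33:1--10, 2012.

\bibitem[Boa63]{Boas} R.~P. Boas, Jr. Majorant problems for trigonometric series. \emph{J. Analyse Math.}, 10:253--271, 1962/63.

\bibitem[BSV16]{BSV} J.~M. Borwein, A.~Straub, and C.~Vignat. Densities of short uniform random walks in higher dimensions. \emph{J. Math. Anal. Appl.}, 437:668--707, 2016.

\bibitem[DEP+25]{DEPRS} D.~Dadush, F.~Eisenbrand, R.~Pinchasi, T.~Rothvoss, and N.~Singer. Excluding a line minor via design matrices and column number bounds for the circuit imbalance measure. arXiv:2510.20301, 2025.

\bibitem[DLQ85]{DLQ} M.~D\'echamps-Gondim, F.~Lust-Piquard, and H.~Queff\'elec. On the minorant properties in $C_p(H)$. \emph{Pacific J. Math.}, 119:89--101, 1985.

\bibitem[GR04]{GR} B.~Green and I.~Z. Ruzsa. On the Hardy--Littlewood majorant problem. \emph{Math. Proc. Cambridge Philos. Soc.}, 137:511--517, 2004.

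\bibitem[GGP+21]{GGPRY} P.~T. Gressman, S.~Guo, L.~B. Pierce, J.~Roos, and P.-L. Yung. On the strict majorant property in arbitrary dimensions. arXiv:2106.12538, 2021.

\bibitem[HL35]{HL} G.~H. Hardy and J.~E. Littlewood. Notes on the theory of series XIX: a problem concerning majorants of Fourier series. \emph{Quart. J. Math.}, 6:304--315, 1935.

\bibitem[KK01]{KK} H.~K\"onig and S.~Kwapie\'n. Best Khintchine type inequalities for sums of independent, rotationally invariant random vectors. \emph{Positivity}, 5:115--152, 2001.

\bibitem[Kre10]{Kre} S.~Krenedits. Three-term idempotent counterexamples in the Hardy--Littlewood majorant problem. arXiv:1006.0409, 2010.

\bibitem[Moc96]{Moc} G.~Mockenhaupt. \emph{Bounds in Lebesgue spaces of oscillatory integral operators}. Habilitationsschrift, Siegen, 1996.

\bibitem[MS09]{MS} G.~Mockenhaupt and W.~Schlag. On the Hardy--Littlewood majorant problem for random sets. \emph{J. Funct. Anal.}, 256:1189--1237, 2009.

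\bibitem[Neu97]{Neu1} S.~Neuwirth. Metric unconditionality and Fourier analysis. arXiv:math/9707211, 1997.

\bibitem[Neu07]{Neu2} S.~Neuwirth. The maximum modulus of a trigonometric trinomial. arXiv:math/0703236, 2007.

\bibitem[PYW+26]{PYW} G.~Pan, C.~You, H.~Wang, J.~Zhou, W.~Zhang, and Y.~Chen. Mockenhaupt's three-term Hardy--Littlewood majorant conjecture. arXiv:2609.09740, 2026.

\bibitem[Stu96]{Stu} B.~Sturmfels. \emph{Gr\"obner Bases and Convex Polytopes}. American Mathematical Society, 1996.

\bibitem[Wei97]{Wei} S.~Weissenhofer. The positive minorant property on matrices. \emph{Linear Algebra Appl.}, 258:81--94, 1997.

\bibitem[Wid41]{Wid} D.~V. Widder. \emph{The Laplace Transform}. Princeton University Press, 1941.

\end{thebibliography}

\end{document}
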